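\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{mthm}{Main Theorem 1}
\newtheorem*{mthm2}{Main Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\hh}{\mathrm h}
\newcommand{\OP}{\cO_{\bP^1}}
\DeclareMathOperator{\Ext}{Ext}
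\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\title[Instanton and Ulrich bundles on threefolds of Fano type]
{Instantons with Natural Cohomology and\\ Rank 2 Ulrich Bundles on Threefolds of Fano Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective threefold of Fano type, for instance a Fano, weak Fano or toric threefold, and let $h$ be a primitive ample class. We construct $\mu$-stable rank 2 bundles on $X$ with canonical determinant and natural cohomology for every large value of $c_2\cdot h$. This extends a theorem of Hartshorne and Hirschowitz on $\bP^3$. We deduce that, for $m\gg0$, the pair $(X,mh)$ carries an orientable Ulrich bundle of rank 2 if and only if $3$ divides $(m^2-1)h^3$.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\cE$ on a polarized variety $(X,h)$ has \emph{natural cohomology} if each twist $\cE(th)$ has at most one non-zero cohomology group. Hartshorne and Hirschowitz \cite{HH} proved that $\bP^3$ carries instanton bundles with natural cohomology of every charge. Eisenbud and Schreyer \cite{ES} observed that this yields \emph{Ulrich bundles}, that is, bundles $\cU$ with $\HH^*(\cU(-jh))=0$ for $1\le j\le\dim X$. Namely, the $m$-th Veronese embedding of $\bP^3$ has an Ulrich bundle of rank 2 exactly when $3\nmid m$. The other ranks on these threefolds were determined by Faenzi and Pretti \cite{FP}.

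Not every polarized variety has an Ulrich bundle \cite{An}, but Coskun and Nuer \cite{CN} recently showed that one exists after replacing $h$ by a large multiple $mh$. This leaves the question of the smallest rank. On every smooth surface rank 2 suffices for $m\gg0$, by a theorem of Coskun and Huizenga \cite{CH}. In dimension at least 4, even rank 3 is impossible on Veronese varieties, by Lopez and Raychaudhury \cite{LR}. Dimension 3 is thus the borderline case. Rank 2 Ulrich bundles are known on many Fano threefolds for the fundamental polarization, see \cite{Be,CFK}. However, we know of no result in the literature that provides them for infinitely many polarizations on a Fano threefold of Picard rank 1 other than $\bP^3$.

We treat all polarizations on all smooth threefolds \emph{of Fano type}, meaning that $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. This class contains the 105 families of Fano threefolds, all weak Fano threefolds and all smooth projective toric threefolds. We work over $\bC$.

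\begin{mthm}
Let $X$ be a smooth projective threefold of Fano type and let $h$ be an ample class. For every sufficiently large $n\in h\cdot\HH_2(X,\bZ)$ there is a $\mu$-stable rank 2 bundle $\cE$ on $(X,h)$ with natural cohomology such that
\[
\det\cE\simeq\omega_X,\qquad c_2(\cE)\cdot h=n,\qquad \Ext^2(\cE,\cE)=0 .
\]
\end{mthm}

When $h$ is globally generated, $\cE(2h)$ is an $h$-instanton bundle in the sense of \cite{AC}. Following the terminology used for instantons, a rank 2 Ulrich bundle on $(X,mh)$ is called \emph{orientable} if its first Chern class is $K_X+4mh$.

\begin{mthm2}
Let $X$ be a smooth projective threefold of Fano type and let $h$ be an ample class which is primitive in $\Pic(X)$. For $m\gg0$, the pair $(X,mh)$ carries an orientable rank 2 Ulrich bundle if and only if
\[
(m^2-1)\,h^3\equiv0\pmod 3 .
\]
In this case the bundle can be chosen $\mu$-stable and unobstructed.
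\end{mthm2}

If $X$ has Picard rank 1, then every rank 2 Ulrich bundle is orientable, and there is no Ulrich line bundle for $m\gg0$. The congruence then says exactly when the minimal Ulrich rank equals 2. Main Theorem 2 is in fact proved for all rationally connected threefolds satisfying the inequality of Definition \ref{def:adm}.

Our bundles are locally free deformations of elementary transformations along rational curves. This is an established way of raising the charge of an instanton; see Faenzi \cite{Fa} and, for $h$-instantons, Genc and Jardim \cite[Sections 3 and 6]{GJ}. To control the cohomology of all twists we need a maximal rank theorem for many general curves. On $\bP^3$ such statements are proved by specializing lines to a quadric. Here we combine an $L^2$ estimate, which rests on theorems of Fang--Ma \cite{FM} and Finski \cite{Fi}, with a collision argument.

Section \ref{sec:curves} selects the curves. In Section \ref{sec:elem} we smooth elementary transformations and construct the bundles from which we start. Sections \ref{sec:restr} and \ref{sec:coll} contain the $L^2$ estimate and the collisions, which are combined in Section \ref{sec:max}. The two main theorems are proved in Section \ref{sec:main}, which ends with two open problems.

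\section{Rational curves on threefolds of Fano type}\label{sec:curves}

From now on $X$ is a smooth projective rationally connected threefold, $h$ is an ample class and $d:=h^3$. Thus $\HH^i(\cO_X)=0$ for $i>0$, and $\Pic(X)=\HH^2(X,\bZ)$ is torsion-free. Varieties of Fano type are rationally connected \cite{Zh}. We use the following facts from \cite[II.3, II.7, IV.3]{Ko}.
\begin{itemize}
\item[(R1)] Any two points of $X$ lie on a very free rational curve. A general deformation of a free curve misses any given closed subset of codimension 2. A general deformation of a very free curve is an embedding with ample normal bundle.
\item[(R2)] Trees of free rational curves are smoothable.
\item[(R3)] Fix a rational curve and a point $x$ on it. Every comb with this handle and with free teeth has a subcomb, omitting a bounded number of teeth, which can be smoothed keeping $x$ fixed.
\end{itemize}

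\begin{definition}\label{def:adm}
The pair $(X,h)$ is \emph{admissible} if there are a very free rational curve $C$ and a real number $\theta<3$ such that
\begin{equation}\label{eq:adm}
d\,(C\cdot D)\le\theta\,(C\cdot h)(h^2\cdot D)\quad\text{for every effective divisor }D.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:adm}
If $X$ is of Fano type, then $(X,h)$ is admissible for every ample $h$.
\end{lemma}

\begin{proof}
We claim that $h^2$ lies in the closed convex cone spanned by the free rational curves. For Fano threefolds this follows from \cite[Theorem 3.24]{BJ}, by which every extremal ray of the cone of nef curves contains a free rational curve. For toric threefolds it follows from the construction of movable curves in \cite{Pa}. In general we use Xu's theorem \cite[Theorem 1.1]{Xu} that the smooth locus of a klt Fano variety contains a free rational curve.

If the claim fails, some divisor class $D$ is non-negative on all free rational curves and has $D\cdot h^2<0$. Adding a small ample class makes $D$ rational. Since $X$ is a Mori dream space \cite{BCHM} and $D$ is not pseudoeffective, a $D$-minimal model program $X\dashrightarrow X'$ ends with a Mori fibre space. Its general fibre is a klt Fano variety on which the transform of $-D$ is ample. A free rational curve in the smooth locus of this fibre is free in the smooth locus of $X'$. The map $X'\dashrightarrow X$ is an open immersion outside codimension 2, so a general deformation of the curve is a free curve on $X$. It has negative $D$-degree, a contradiction.

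The classes $\beta$ such that $3(\beta\cdot h)h^2-d\beta$ is positive on all non-zero pseudoeffective classes form an open cone containing $h^2$. By the claim, this cone contains a sum $C_0+C_1+\dots+C_a$ with $C_0$ very free and the other $C_i$ free. After deforming, these curves form a comb with handle $C_0$. The pull-back of $\Omega_X$ to the comb has no sections, so a smoothing $C$ is very free. It satisfies \eqref{eq:adm} by compactness.
\end{proof}

We assume henceforth that $(X,h)$ is admissible. Fix a smooth irreducible open subset $M$ of the Hilbert scheme parametrizing smooth rational curves $C$ that satisfy \eqref{eq:adm} and have ample normal bundle $\cN_C$. Put
\[
e:=C\cdot h,\qquad b:=\deg\cN_C\ge2 .
\]
For general $p\in X$, the members through $p$ form a smooth subscheme $M_p\subset M$. Since $\cN_C(-p)$ is globally generated, every non-empty open subset of $M_p$ sweeps out a dense subset of $X$.

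\begin{definition}
Let $\cE$ be a rank 2 bundle with $\det\cE\simeq\omega_X$. A \emph{marked curve} for $\cE$ is a smooth rational curve $C\subset X$ with ample normal bundle, together with an epimorphism $\psi\colon\cE|_C\to\OP(-1)$. A section $s$ of a twist of $\cE$ \emph{vanishes on} $(C,\psi)$ if $\psi(s|_C)=0$.
\end{definition}

A marking is a nowhere vanishing section of
\[
\cA_C:=\cE^\vee|_C\otimes\OP(-1),\qquad\text{where }\det\cA_C\simeq\det\cN_C .
\]
Markings exist if and only if $\cA_C$ is globally generated, that is, $\HH^0(\cE|_C)=0$. We call $\cE$ \emph{adapted} if this holds for general $C\in M$. For an adapted bundle we shrink $M$ so that $\cA_C$ and $\cN_C$ have constant splitting type. The marked members of $M$ then form an irreducible family, and \emph{general marked curve} refers to this family. A non-zero section of a twist of $\cE$ does not vanish on a general marked curve.

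\begin{lemma}\label{lem:basic}
Let $\cE$ be adapted.
\begin{enumerate}
\item Let $U\subset\HH^0(\cE(mh))$ be a subspace with $\dim\psi(U|_C)=\rho$ for general $(C,\psi)$. For general $p\in X$, general $C$ in any component of $M_p$ and general $\psi$, the vanishing orders of $\psi(U|_C)$ at $p$ are $0,\dots,\rho-1$. Moreover $\dim U\le2\rho^3$.
\item Let $C\in M$ and let $S$ be a space of sections of a twist of $\cE|_C$. If $\dim\psi(S)\le\rho$ for general $\psi$, where $\rho\ge b$, then $\dim S\le2\rho-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A linear series in characteristic zero is unramified at a general point. This gives the first assertion, since the triples $(C,\psi,p)$ form an irreducible variety. Hence a section in $U$ that vanishes to order $\rho$ at $p$ vanishes on the general marked curve through $p$, and so is zero. Thus $\dim U\le2\binom{\rho+2}{3}\le2\rho^3$.

(2) Take general markings $\psi_1,\psi_2$. Then $\psi_2$ embeds $S\cap\ker\psi_1$ into the space of elements of $\psi_2(S)$ vanishing on the divisor of $\psi_1\wedge\psi_2$. For fixed $\psi_2$ this is a general divisor of degree $b$, because $\wedge\,\psi_2\colon\HH^0(\cA_C)\to\HH^0(\det\cA_C)$ is onto. Therefore $\dim(S\cap\ker\psi_1)\le\rho-b$.
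\end{proof}

\section{Elementary transformations along marked curves}\label{sec:elem}

Let $\cE$ be a rank 2 bundle with $\det\cE\simeq\omega_X$, and let $(C_i,\psi_i)$ be finitely many disjoint marked curves. Write $\cT_i$ for the line bundle of degree $-1$ on $C_i$. The \emph{elementary transformation} $\cF$ of $\cE$ along these curves is defined by
\begin{equation}\label{eq:elem}
0\to\cF\to\cE\xrightarrow{(\psi_i)}\cT:=\textstyle\bigoplus_i\cT_i\to0 .
\end{equation}
We have $\det\cF\simeq\omega_X$ and $c_2(\cF)=c_2(\cE)+\sum[C_i]$. Moreover $\HH^*(\cF)=\HH^*(\cE)$, and $\HH^j(\cF(th))=\HH^j(\cE(th))$ for $j\ge2$ and $t\ge0$.

Since $\HH^1(\omega_X)=0$, Serre duality identifies $\Ext^2(\cE,\cE)$ with $\HH^1(S^2\cE)^*$. So each marked curve defines a class $o(C,\psi)\in\Ext^2(\cE,\cE)$, up to a scalar, by
\[
\zeta\longmapsto\psi^2(\zeta|_C)\in\HH^1(\OP(-2))\simeq\bC .
\]

\begin{proposition}\label{prop:smooth}
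Assume that the classes $o(C_i,\psi_i)$ span $\Ext^2(\cE,\cE)$, and still do so when any one of them is omitted. Then $\Ext^2(\cF,\cF)=0$, and $\cF$ deforms to a locally free sheaf with determinant $\omega_X$.
\end{proposition}

\begin{proof}
Duality for $C_i\subset X$, together with $\HH^1(\cA_{C_i})=\HH^1(\cN_{C_i})=0$, gives
\[
\Ext^2(\cT,\cE)=\bigoplus_i\HH^0(\cA_{C_i}),\qquad
\Ext^2(\cT,\cT)=\bigoplus_i\HH^0(\det\cA_{C_i}),
\]
and $\Ext^3(\cT,\cE)=0$. The natural map $f\colon\Ext^2(\cT,\cE)\to\Ext^2(\cT,\cT)$ is $\bigoplus(\wedge\,\psi_i)$. It is onto, and the $\psi_i$ form a basis of its kernel. The natural map $g\colon\Ext^2(\cT,\cE)\to\Ext^2(\cE,\cE)$ is Serre dual to $\HH^1(\cE\otimes\cE)\to\HH^1(\cE\otimes\cT)$, so $g(\psi_i)=o(C_i,\psi_i)$.

By hypothesis $g|_{\ker f}$ is onto. Hence $\Ext^2(\cF,\cE)=0$ and $f|_{\ker g}$ is onto. Now $\ker g$ is the image of $\Ext^1(\cF,\cE)$. Also $\Ext^1(\cF,\cT)\simeq\Ext^2(\cT,\cT)$, because $\Ext^j(\cE,\cT)=0$ for $j>0$. So the second arrow in
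\[
\Ext^1(\cF,\cF)\to\Ext^1(\cF,\cE)\to\Ext^1(\cF,\cT)\to\Ext^2(\cF,\cF)\to0
\]
is onto, and $\Ext^2(\cF,\cF)=0$.

The hypothesis also gives an element $\sum a_i\psi_i\in\ker f\cap\ker g$ with all $a_i\ne0$. By the last sequence it lifts to some $\xi\in\Ext^1(\cF,\cF)$. As $\cF$ is unobstructed, $\xi$ is tangent to a deformation over a smooth curve with parameter $\varepsilon$.

Near a point of $C_i=\{x=y=0\}$, the sheaf $\cF\simeq\cI_{C_i}\oplus\cO$ is the cokernel of $(x,y,0)\colon\cO\to\cO^3$. The deformation is the cokernel of $(x,y,0)+\varepsilon(u_1,u_2,u_3)$. The image of $\xi$ in the sheaf $\mathcal Ext^1(\cF,\cE)$ is represented by $u_3|_{C_i}$, and it equals the nowhere vanishing section $a_i\psi_i$. Thus $u_3$ is a unit, and the fibres over small $\varepsilon\neq0$ are locally free. Their determinant is constant because $\Pic(X)$ is discrete.
\end{proof}

We now construct the bundles from which we start. We use the Serre construction on an elliptic curve, as in \cite{Be,CFK}, and then remove obstructions by making many modifications, in the spirit of \cite{GHS}.

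\begin{proposition}\label{prop:seed}
For each $n\in h\cdot\HH_2(X,\bZ)$ there is an adapted rank 2 bundle $\cE$ with $\det\cE\simeq\omega_X$, $\Ext^2(\cE,\cE)=0$ and $c_2(\cE)\cdot h\equiv n\pmod e$, such that
\begin{equation}\label{eq:seed}
\HH^*(\cE)=0,\qquad \hh^2(\cE(th))\le\hh^2(\cO_X(th)),\quad \hh^3(\cE(th))=0\quad(t>0).
\end{equation}
\end{proposition}

\begin{proof}
Take a triple cover of a member of $M$ by an elliptic curve. The pull-back of $T_X$ is a sum of line bundles of degree at least 3. So a general deformation is an embedded elliptic curve $Z$ through a general point $p$, by \cite[II.1.8]{Ko}. The Serre construction gives a bundle
\[
0\to\omega_X\to\cE_0\to\cI_Z\to0 .
\]
The only non-zero cohomology groups of the outer terms are $\HH^3(\omega_X)$ and $\HH^2(\cI_Z)$, and the connecting map between them is bijective by Serre duality. Thus $\HH^*(\cE_0)=0$. The rest of \eqref{eq:seed} for $\cE_0$ follows from Kodaira vanishing and $\HH^0(\omega_X(-th))=0$. A general $C\in M_p$ meets $Z$ only in the reduced point $p$. Then $\cE_0|_C\to\cI_Z\cdot\cO_C$ is a marking, so $\cE_0$ is adapted.

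Call $f\colon\bP^1\to X$ \emph{good} if $\HH^0(f^*(\cE_0\oplus\Omega_X))=0$. Good curves are very free, and a general member of $M$ is good. If a comb has a fixed handle and sufficiently many good teeth, then its general smoothing is good, by semicontinuity. Every point of $X$ lies on a rational curve that meets the open set covered by the good members of $M$. So by (R3) every point lies on a good curve. Composing with a cover of $\bP^1$, we can make the degree of that curve divisible by $e$.

Using these curves as teeth, we find for every rational curve $\Gamma$ a good curve of degree congruent to $\Gamma\cdot h$ modulo $e$. The group $\HH_2(X,\bZ)$ is generated by algebraic curves by Voisin \cite{Vo}, and hence by rational curves by Tian and Zong \cite{TZ}. Therefore sums of degrees of good curves represent every class in $(h\cdot\HH_2(X,\bZ))/e\bZ$.

Next we show that a class $\zeta\in\HH^1(S^2\cE_0)$ which vanishes on all good curves is zero. Let $\mathfrak T\to X$ be the corresponding torsor. Each good curve $f$ lifts to $\mathfrak T$, uniquely since $\HH^0(f^*S^2\cE_0)=0$. Glue two good curves at a common point $x$ and smooth the union. The nearby fibres are good. On all fibres $S^2\cE_0$ has no sections, so the groups $\HH^1$ form a vector bundle on the base. Hence $\zeta$ also vanishes on the nodal curve, which means that the two lifts agree at $x$. The lifts therefore define a section of $\mathfrak T$ over all of $X$. It is holomorphic, because the evaluation maps of the spaces of good curves are submersions. Thus $\zeta=0$.

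On an embedded good curve, the squares $\psi^2$ span $\HH^0(S^2\cA_C)=\HH^1(S^2\cE_0|_C)^*$. Moreover $f^*\zeta\ne0$ is an open condition on good curves. By (R1) we can therefore choose disjoint marked curves that satisfy the hypothesis of Proposition \ref{prop:smooth} and have total degree $n-c_2(\cE_0)\cdot h$ modulo $e$. Let $\cE$ be a general locally free deformation of the elementary transformation. The required properties hold by semicontinuity.
\end{proof}

\section{Restriction of linear systems to general curves}\label{sec:restr}

In Sections \ref{sec:restr}--\ref{sec:max} we fix an adapted bundle $\cE$. We need two analytic results. The first is a special case of \cite[Theorem 1.10]{FM}, and the second follows from \cite[Theorem 1.1]{Fi}.

\begin{theorem}[Fang--Ma]\label{thm:FM}
Let $Y$ be a compact K\"ahler threefold, $L$ a K\"ahler class and $\Lambda$ a smooth, closed, strictly positive $(2,2)$-form. Put $\lambda=\Lambda\cdot L/L^3$. If $3\lambda L^2\cdot S>\Lambda\cdot S$ for every irreducible surface $S\subset Y$, then there is a K\"ahler form $\omega\in L$ with $\Lambda\wedge\omega=\lambda\omega^3$.
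\end{theorem}

\begin{theorem}[Finski]\label{thm:Fi}
Let $L$ be a Hermitian line bundle with positive Chern form $\omega$ on a smooth projective threefold $Y$. Let $\cG$ be a Hermitian vector bundle and $C\subset Y$ a smooth curve. Given $\eta>0$, for $m\gg0$ every $u\in\HH^0(\cG\otimes L^m|_C)$ has an extension $s\in\HH^0(\cG\otimes L^m)$ with
\[
\int_Y|s|^2\,\frac{\omega^3}{6}\le\frac{1+\eta}{m^2}\int_C|u|^2\,\omega .
\]
\end{theorem}

By scaling, Theorem \ref{thm:Fi} also applies to a $\mathbb Q$-line bundle $L$ and those $m$ for which $mL$ is integral.

We treat two cases together, writing $r$ for the rank of $\cG$:
\begin{itemize}
\item $\cG=\cO_X$, and sections of $\cG(mh)$ are restricted to a general $C\in M$; the target $\HH^0(\OP(em))$ has dimension $c=em+1$;
\item $\cG=\cE$, and a section $s$ of $\cG(mh)$ is sent to $\psi(s|_C)$ for a general marked curve; the target $\HH^0(\OP(em-1))$ has dimension $c=em$.
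\end{itemize}
For a subspace $U\subset\HH^0(\cG(mh))$, let $\delta(U)$ be the codimension of its image in the target. Note that $\hh^0(\cG(mh))/c\sim rdm^2/6e$.

\begin{proposition}\label{prop:exp}
For every sufficiently small rational $\sigma>0$ there is $\kappa>1$ with the following property. If $m\gg0$, $\sigma m\in\bZ$, $U\subset\HH^0(\cG(mh))$, and $\delta$ is a real number with $0\le\delta\le\min\{\delta(U),(e-2\sigma)m\}$, then
\[
\codim U\ge\kappa\,\delta\,\frac{rdm^2}{6e}.
\]
\end{proposition}

The trace argument in the proof is an approximate form of the easy direction of King's criterion \cite{Ki}; compare \cite{DK} for its relation with the $J$-equation. The gain $\kappa>1$ comes from blowing up a point.

\begin{proof}
For $p\in X$ let $Y\to X$ be the blow-up at $p$, with exceptional divisor $E$. Fix $\epsilon>0$ such that $h-\epsilon E$ is ample for all $p$. For small $\sigma<\epsilon$ put
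\[
L=h-\sigma E,\qquad\tau=\frac{2\sigma^2e}{d},\qquad
\lambda=\frac{e-\sigma\tau}{d-\sigma^3}=\frac ed\cdot\frac{d-2\sigma^3}{d-\sigma^3}<\frac ed .
\]
We take $\sigma$ so small that
\begin{equation}\label{eq:sigma}
\tau<1,\qquad3\lambda\ge2e/d,\qquad3\lambda(1-\sigma^2/\epsilon^2)\ge\theta e/d .
\end{equation}
Choose $\kappa>1$ and $\eta>0$ with $\kappa(1+\eta)(\lambda+\eta)<e/d$. Suppose that there are counterexamples $(U,\delta)$ for infinitely many $m$. Fix one for each such $m$, and choose $p$ general with respect to all these countably many subspaces.

\emph{Step 1: passing to $Y$.} Put $V'=\HH^0(Y,\cG(mL))\subset\HH^0(\cG(mh))$ and $U'=U\cap V'$. Then $\codim_{V'}U'\le\codim U$. Let $C$ be general in $M$ or in a component of $M_p$, and identify it with its strict transform. We claim that the image of $U'$ in $\HH^0(\cG(mL)|_C)$ has codimension at least $r\delta$.

Put $j=0$ if $p\notin C$ and $j=\sigma m$ if $p\in C$. Then $\rho:=c-\delta-j\ge\sigma m\ge b$. Suppose that $\cG=\cE$. Lemma \ref{lem:basic}(1) gives $\dim\psi(U'|_C)\le\rho$ for general $\psi$, and then Lemma \ref{lem:basic}(2) gives $\dim U'|_C\le2\rho-b$. Since $\hh^0(\cE(mL)|_C)=2(c-j)-b$, the claim follows. If $\cG=\cO_X$, the same statement on vanishing orders gives $\dim U'|_C\le\rho$, inside a space of dimension $c-j$.

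\emph{Step 2: choice of a metric.} Choose smooth, compactly supported probability measures $\nu_0$ on $M\setminus M_p$ and $\nu_1$ on $M_p$. Set
\[
\nu=(1-\tau)\nu_0+\tau\nu_1,\qquad\Theta=\int[C]\,d\nu(C).
\]
The normal bundles of these curves in $Y$ are $\cN_C$ and $\cN_C(-p)$. Both are globally generated, so the evaluation maps to $Y$ are submersions. Hence the closed positive current $\Theta$ on $Y$ is a smooth form. It satisfies $\Theta\cdot E=\tau$ and $\Theta\cdot L=\lambda L^3$.

We check that $3\lambda L^2\cdot S\ge\Theta\cdot S$ for every irreducible surface $S\subset Y$. For $S=E$ this reads $3\lambda\sigma^2\ge\tau$, which holds by \eqref{eq:sigma}. Otherwise $S=D-aE$ with $D$ effective on $X$ and $a\ge0$. From $(h-\epsilon E)^2\cdot S\ge0$ we get $a\epsilon^2\le h^2\cdot D$. Then \eqref{eq:sigma} and \eqref{eq:adm} give
\[
3\lambda L^2\cdot S=3\lambda(h^2\cdot D-a\sigma^2)\ge\frac{\theta e}{d}\,h^2\cdot D\ge C\cdot D\ge\Theta\cdot S .
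\]
So Theorem \ref{thm:FM} applies to $\Lambda=\Theta+\eta\omega_0^2$, for any K\"ahler form $\omega_0\in L$. It yields a K\"ahler form $\omega\in L$ with
\begin{equation}\label{eq:metric}
\Theta\wedge\omega\le(\lambda+\eta)\,\omega^3 .
\end{equation}

\emph{Step 3: a trace estimate.} Give $L$ a metric with Chern form $\omega$, give $\cG$ any metric, and give $V'$ the $L^2$ norm for $\omega^3/6$. Let $G_m$ be the set of curves for which the conclusion of Theorem \ref{thm:Fi} holds in degree $m$. Each curve lies in $G_m$ for $m\gg0$, so $\nu(G_m)\to1$.

Let $(s_i)$ be an orthonormal basis of $(U')^\perp\subset V'$. Let $\Pi_C$ be the orthogonal projection onto the orthogonal complement of the sections vanishing on $C$, so that $\Pi_Cs$ is the extension of $s|_C$ of least norm. By Step 1, for almost every $C\in G_m$ the image of $\Pi_C$ meets $(U')^\perp$ in dimension at least $r\delta$. For such $C$,
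\[
r\delta\le\sum_i\|\Pi_Cs_i\|^2\le\frac{1+\eta}{m^2}\sum_i\int_C|s_i|^2\,\omega .
\]
Integrating over $G_m$ and using \eqref{eq:metric}, we obtain
\[
r\delta\,\nu(G_m)\le\frac{6(1+\eta)(\lambda+\eta)}{m^2}\,\codim U .
\]
For large $m$ this contradicts the choice of $(U,\delta)$.
\end{proof}

The next lemma turns such an inequality into independence of conditions. It is a version of the stationarity argument used by Nenashev \cite{Ne} and by Blomenhofer and Casarotti \cite{BC}.

\begin{lemma}\label{lem:stat}
Let $Q$ be a vector bundle of rank $c$ on an irreducible variety $T$, and let $W\to\HH^0(Q)$ be a linear map with $\dim W<\infty$. For $U\subset W$ let $\delta(U)$ be the codimension of the image of $U$ in a general fibre of $Q$. Assume that $\codim_WU\ge K\delta(U)$ for all $U$. If $k+c\le K$, then $W\to\bigoplus_{i=1}^kQ_{t_i}$ is onto for general $t_1,\dots,t_k\in T$.
\end{lemma}

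\begin{proof}
For general $t_0,\dots,t_j$ consider the relations $\alpha_0+\dots+\alpha_j=0$ in $W^*$ with $\alpha_i\in Q_{t_i}^*$. Let $B(t_0;t_1,\dots,t_j)\subset Q_{t_0}^*$ be the space of all $\alpha_0$ that occur, and let $\delta_j$ be its dimension. The sequence $\delta_j$ is non-decreasing and bounded by $c$. If the conclusion fails, then $\delta_{k-1}\ge1$. So $\delta_{j-1}=\delta_j\ge1$ for some $j$ with $k\le j<k+c$.

For this $j$, the space $B(t_0;t_1,\dots,t_j)$ does not change when any one of $t_1,\dots,t_j$ is omitted. It thus depends only on $t_0$, and we call it $B(t_0)$. By symmetry, every relation has $\alpha_i\in B(t_i)$ for all $i$. Fix general $t_1,\dots,t_j$ and let $U\subset W$ be the annihilator of $B(t_1),\dots,B(t_j)$. Then $\codim U\le j\delta_j$. Moreover $B(t_0)$ annihilates $U$ for general $t_0$, so $\delta(U)\ge\delta_j$. Hence $K\le j<k+c$, a contradiction.
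\end{proof}

Apply Proposition \ref{prop:exp} with $\cG=\cO_X$, $\sigma\le e/5$ and $\delta=\delta(U)/2$. Then Lemma \ref{lem:stat} applies with $K=dm^2/12e$, and gives the following.

\begin{lemma}\label{lem:few}
Let $m\gg0$ be divisible by a suitable fixed integer, and let $l\le dm^2/13e$. Then $\HH^0(\cO_X(mh))\to\bigoplus_{i=1}^l\HH^0(\cO_{C_i}(mh))$ is onto for general $C_1,\dots,C_l\in M$.
\end{lemma}

\section{Collisions of marked curves}\label{sec:coll}

Lemma \ref{lem:stat} loses $c^2$ conditions. We will recover all but a bounded number of them by letting groups of curves collide. Collisions of points are a familiar tool in interpolation, see for instance \cite{GO}. From now on $c=em$. For an integer $\mu\ge2$, the rank and degree of $\bigoplus_{j<\mu}\cA_C\otimes S^j\cN_C$ are
\[
N=\mu(\mu+1),\qquad P=b\,(1^2+2^2+\dots+\mu^2).
\]
Let $\mu C$ be the subscheme defined by $\cI_C^\mu$. For $m\gg0$ we have
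\begin{equation}\label{eq:fat}
\hh^0(\cE(mh)|_{\mu C})=Nc-P .
\end{equation}
So $N$ marked curves should impose $P$ more conditions than $\mu C$. We first describe these extra conditions.

For $z=(y_i,v_i)_{i=1}^N\in(\bC^2\times\bC^2)^N$, let $\Phi(z)$ be the $N\times N$ matrix whose $i$-th column is $(y_i\otimes v_i^j)_{j<\mu}$, and put $\Delta=\det\Phi$. Where $\Delta=0$ and $d\Delta\neq0$, the kernel of $\Phi$ is spanned by a single vector $(a_i)$. There we define, up to a scalar,
\[
\varphi(z)=\sum_ia_i\,y_i\otimes v_i^\mu\in F:=\bC^2\otimes S^\mu\bC^2 .
\]

\begin{lemma}\label{lem:det}
The polynomial $\Delta$ is non-zero and squarefree. For every non-zero $q\in F^*$, we have $q(\varphi)\ne0$ at the general point of each component of $\{\Delta=0\}$.
\end{lemma}

\begin{proof}
For $|I|=N/2$, let $\Delta_I\ne0$ be the determinant of the monomials of degree less than $\mu$ evaluated at the points $v_i$, $i\in I$. Laplace expansion gives
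\[
\Delta=\sum_I\pm\Delta_I\Delta_{I^c}\prod_{i\in I}y_{i1}\prod_{i\notin I}y_{i2}\ne0 .
\]
As $\Delta$ is linear in each $y_i$, a repeated irreducible factor involves only the $v_i$, and so divides every $\Delta_I\Delta_{I^c}$. These products are invariant under simultaneous translation of the $v_i$, and hence so is the factor. It therefore involves at least two points $v_i,v_j$. Choosing $I$ with $i\in I$ and $j\notin I$ gives a contradiction.

At the general point of a component of $\{\Delta=0\}$, the $y_i$ are non-zero and the $v_i$ are distinct. Suppose that $\varphi=0$ there. Contracting with a linear form $\ell$ shows that $(a_i\ell(v_i))_i$ lies in $\ker\Phi$, so it is proportional to $(a_i)$ for every $\ell$. Then only one $a_i$ is non-zero, which forces $y_i=0$. Hence $\varphi\ne0$. Finally, $\mathrm{GL}_2\times\mathrm{GL}_2$ preserves each component and acts irreducibly on $F$, and $\varphi$ is equivariant. So the values of $\varphi$ on each component span $F$.
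\end{proof}

Let $C\in M$. A \emph{configuration} is an element $z=(\psi_i,v_i)_{i=1}^N$ of $\HH^0(\cA_C\oplus\cN_C)^N$ such that the $\psi_i$ vanish nowhere and $\Delta(z)$ has $P$ simple zeros $t_1,\dots,t_P\in C$. At these points we obtain vectors $\varphi_\alpha\in(\cA_C\otimes S^\mu\cN_C)_{t_\alpha}$.

\begin{lemma}\label{lem:vand}
There is an integer $R_0$, depending only on $\mu$ and the splitting types of $\cA_C$ and $\cN_C$, with the following property. Let $U$ be a space of sections of any twist of $(\cA_C\otimes S^\mu\cN_C)^\vee$, with $\dim U\ge R_0$. Then for some configuration the $P$ functionals $u\mapsto\langle u(t_\alpha),\varphi_\alpha\rangle$ are independent on $U$.
\end{lemma}

\begin{proof}
Choose an affine coordinate $t$ and splittings of $\cA_C$ and $\cN_C$. Sections become vectors of polynomials of bounded degrees, and elements of $U$ become $F^*$-valued polynomials. An affine substitution in $t$ takes configurations to configurations; it moves the $t_\alpha$ and leaves the $\varphi_\alpha\in F$ unchanged.

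Let $q\in F^*$ be a unit vector. Since $\cA_C\oplus\cN_C$ is globally generated, Lemma \ref{lem:det} and Bertini's theorem show that a general $z$ is a configuration with all $t_\alpha$ finite and all $q(\varphi_\alpha)\ne0$. After a translation and a renumbering, $0<|t_1|<\dots<|t_P|$. There are then a neighbourhood $O_q$ of $q$ and an integer $g_q$ such that
\begin{equation}\label{eq:vand}
\det\big(t_\alpha^{\,n_\beta}\,q_\beta(\varphi_\alpha)\big)_{\alpha,\beta}\ne0
\quad\text{if all }q_\beta\in O_q\text{ and }n_{\beta+1}-n_\beta\ge g_q .
\end{equation}
Indeed, each non-diagonal term of the determinant, divided by the diagonal term, is bounded by a constant times $\max_\alpha|t_\alpha/t_{\alpha+1}|^{g_q}$. Cover the unit sphere by finitely many $O_q$.

The elements of $U$ have at least $\dim U/\dim F$ different vanishing orders at $t=0$. If $\dim U$ is large enough, the pigeonhole principle gives one of the chosen $q$ and elements
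\[
u_\beta=t^{n_\beta}q_\beta+(\text{higher terms})\in U,\qquad1\le\beta\le P,
\]
that satisfy the conditions in \eqref{eq:vand}. Rescale the configuration attached to $q$ so that its zeros are $\gamma t_\alpha$. As $\gamma\to0$, the number $\gamma^{-\sum n_\beta}\det\langle u_\beta(\gamma t_\alpha),\varphi_\alpha\rangle$ tends to the determinant in \eqref{eq:vand}. So it is non-zero for small $\gamma\neq0$.
\end{proof}

\begin{proposition}\label{prop:coll}
For each $\mu$ there is an integer $R\ge1$, independent of $m$, with the following property. Let $W\subset\HH^0(\cE(mh))$, and let $w$ be the dimension of the subspace $W(-\mu C)$ of sections vanishing on $\mu C$, for general $C\in M$. Then the sections in $W$ vanishing on $N$ general marked curves form a space of dimension at most $\max\{R,w-P\}$.
\end{proposition}

\begin{proof}
Fix $C$ general with respect to $W$, and put
\[
U_j=W(-jC)/W(-(j+1)C)\subset\HH^0(\cE(mh)|_C\otimes S^j\cN_C^\vee).
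\]
We first bound $w$ in terms of $u:=\dim U_\mu$, by differentiating in the parameter direction as in \cite{EKL}. Near $C$ the spaces $W(-jC)$ form vector bundles on $M$. Differentiating a local section of $W(-(j+1)C)$ along $v\in\HH^0(\cN_C)=T_CM$ shows that
\[
\partial_vU_{j+1}\subset U_j ,
\]
where $\partial_v$ is the directional derivative on the fibres of $\cN_C$. Using two sections that generate $\cN_C$ generically, we get $\dim U_{j+1}\le2\dim U_j$. If $0\ne f\in U_{\mu+i}$, then $\partial_{v_0}^if\ne0$ for general $v_0\in\HH^0(\cN_C\otimes\OP(-1))$. The space $U_\mu$ contains $\HH^0(\OP(i))\cdot\partial_{v_0}^if$, so $i<u$. It follows that $w\le u2^u$.

Put $R=R_02^{R_0}$. If $w>R$, then $u\ge R_0$, and we choose a configuration $(\psi_i,v_i)$ for $U_\mu$ by Lemma \ref{lem:vand}. If $w\le R$, we choose any configuration. The family of marked curves is smooth over $M$. So there are arcs $(C_i(\varepsilon),\psi_i(\varepsilon))$ starting at $(C,\psi_i)$ such that $C_i(\varepsilon)$ has tangent vector $v_i$. Let $W_\varepsilon\subset W$ be the space of sections vanishing on these $N$ marked curves, and let $W_0$ be its limit as $\varepsilon\to0$. By semicontinuity it suffices to show that $W_0\subset W(-\mu C)$ and that the $P$ functionals vanish on the image of $W_0$ in $U_\mu$.

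Each element of $W_0$ is the limit of a holomorphic family $s(\varepsilon)\in W_\varepsilon$. Take local coordinates $(t,x)\in\bC\times\bC^2$ with $C=\{x=0\}$, so that $C_i(\varepsilon)$ is given by $x=\varepsilon v_i(t,\varepsilon)$. Trivialize $\cE(mh)$ and write $s(\varepsilon)=\sum_js_j(t,\varepsilon)$, with $s_j$ homogeneous of degree $j$ in $x$. The vanishing conditions read
\begin{equation}\label{eq:limit}
\sum_{j<\mu}\langle\varepsilon^js_j,\psi_i\otimes v_i^j\rangle
=-\varepsilon^\mu\langle s_\mu,\psi_i\otimes v_i^\mu\rangle+O(\varepsilon^{\mu+1}),\qquad1\le i\le N .
\end{equation}
For general $t$ the matrix $\Phi(t,0)$ is invertible. Hence $\varepsilon^js_j=O(\varepsilon^\mu)$ for $j<\mu$, and $s(0)\in W(-\mu C)$. The simple zero $t_\alpha$ deforms to a zero $t_\alpha(\varepsilon)$ of $\det\Phi(t,\varepsilon)$, with a holomorphic kernel vector $(a_i(\varepsilon))$. At this point, sum the equations \eqref{eq:limit} with coefficients $a_i(\varepsilon)$. The left-hand side cancels. Dividing by $\varepsilon^\mu$ and letting $\varepsilon\to0$ gives $\langle s_\mu(t_\alpha,0),\varphi_\alpha\rangle=0$.
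\end{proof}

\section{A maximal rank theorem for marked curves}\label{sec:max}

We fix constants in the following order. Choose $0<x<1$ with $12x^2e^3\le d$. Choose $\sigma<xe/2$ and $\kappa$ as in Proposition \ref{prop:exp}. Choose an integer $q\ge5$ with
\begin{equation}\label{eq:q}
\kappa(1-1/q)^3>1,\qquad(1-x)e\le(e-2\sigma)(1-1/q).
\end{equation}
Given $\mu$, put $l=\lceil2c^2/P\rceil$. For $m\gg0$, Lemma \ref{lem:few} applies to $l+1$ curves in some degree $m_1\sim m\sqrt{26e^3/(dP)}$. Since $P$ grows like $\mu^3$, we can fix $\mu$ so that $\mu m_1\le m/2q$ for $m\gg0$. Finally, let $R$ be the constant of Proposition \ref{prop:coll}.

In the next two statements, $\cF\subset\cE$ is any coherent subsheaf with $\dim(\cE/\cF)\le1$. The lower bound on $m$ depends on $\cF$, but $\mu$ and $R$ do not.

\begin{lemma}\label{lem:ss}
Let $m\gg0$, let $C_1,\dots,C_l\in M$ be general, and let $W\subset\HH^0(\cF(mh))$ be the space of sections vanishing on all $\mu C_i$. Then
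\[
\dim W=\hh^0(\cF(mh))-l(Nc-P)\ge dm^3/6,
\]
and $\codim_WU\ge\delta(U)\dim W/c$ for every subspace $U\subset W$.
\end{lemma}

\begin{proof}
Let $m'$ be the least integer with $m'\ge(1-1/q)m$ and $\sigma m'\in\bZ$. Let $\cJ$ be the annihilator of $\cE/\cF$, and put
\[
\Sigma=\HH^0\big(\cJ\cdot\cI_{C_1}^\mu\cdots\cI_{C_l}^\mu((m-m')h)\big),
\]
so that $\Sigma\cdot\HH^0(\cE(m'h))\subset W$. The space $\Sigma$ contains all products $g^\mu g'$, where $g\in\HH^0(\cO_X(m_1h))$ vanishes on the $C_i$ and $g'$ is a section of the globally generated sheaf $\cJ((m-m'-\mu m_1)h)$. By Lemma \ref{lem:few}, $\Sigma$ has no base point on a general member of $M$. In particular $\dim W\ge\hh^0(\cE(m'h))\ge dm^3/6$.

In the same way, the system defined by omitting $C_i$ has two members $f_1,f_2$ with no common zero on $C_i$. By the Koszul complex of $f_1,f_2$ on $\mu C_i$ and Serre vanishing, the space $f_1\HH^0(\cE(m'h))+f_2\HH^0(\cE(m'h))$ maps onto $\HH^0(\cE(mh)|_{\mu C_i})$. It lies in $\HH^0(\cF(mh))$ and vanishes on the other $\mu C_j$. Together with \eqref{eq:fat}, this gives the formula for $\dim W$.

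Now let $U\subset W$, and put $\delta=\delta(U)$ and $\rho=c-\delta$. If $\rho\le xc$, then Lemma \ref{lem:basic}(1) gives
\[
\dim U\le2\rho^3\le2x^2c^2\rho\le\rho\dim W/c,
\]
which is the required inequality.

Assume that $\rho>xc$. For $f\in\Sigma$ put $U_f=\{s\in\HH^0(\cE(m'h)):fs\in U\}$. Fix a general marked curve, and let $B\subset\HH^0(\OP(c-1))^*$ be the $\delta$-dimensional annihilator of the image of $U$. Let $B_f\subset B$ consist of the functionals that kill all multiples of $f|_C$. The divisors on $C$ of $q$ general members of $\Sigma$ are disjoint and have total degree at most $c$. The corresponding $q$ spaces $B_f$ are therefore independent, so $\dim B_f\le\delta/q$ for general $f$.

Multiplication by $f$ embeds $B/B_f$ in the annihilator of the image of $U_f$. Hence $\delta(U_f)\ge(1-1/q)\delta$ for general $f$. Also $\delta\le(e-2\sigma)m'$ by \eqref{eq:q}. Proposition \ref{prop:exp} now gives
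\[
\codim_WU\ge\codim U_f\ge\kappa(1-1/q)^3\,\delta\,\frac{dm^2}{3e}\ge\delta\,\frac{\hh^0(\cE(mh))}{c}
\]
for $m\gg0$, by \eqref{eq:q}.
\end{proof}

\begin{proposition}\label{prop:almost}
Let $m\gg0$ and $w_0=\hh^0(\cF(mh))$. For $k\ge0$, let $w_k$ be the dimension of the space of sections of $\cF(mh)$ vanishing on $k$ general marked curves. Then $w_k\le\max\{R,w_0-kc\}$ for all $k$. Moreover $w_k=0$ if $w_0-kc\le-(R+1)c$.
\end{proposition}

\begin{proof}
Let $w(k,j)$ be the dimension obtained by imposing $k$ general marked curves and $j$ general schemes $\mu C$. Proposition \ref{prop:coll} gives
\begin{equation}\label{eq:step}
w(k+N,j-1)\le\max\{R,w(k,j)-P\}.
\end{equation}
Suppose first that $lN\le k\le w_0/c+1$. With $W$ as in Lemma \ref{lem:ss},
\[
\dim W-(k-lN)c=w_0-kc+lP\ge c^2 .
\]
So Lemma \ref{lem:stat} applies with $K=\dim W/c$, and $w(k-lN,l)=w_0-kc+lP$. Applying \eqref{eq:step} $l$ times gives the bound on $w_k$.

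By Lemma \ref{lem:ss}, $w_0-lNc\ge dm^3/6-lP>R$. Thus $lN$ general marked curves impose independent conditions, and so do fewer. At the other end, $w_k\le R$ for $k=\lfloor w_0/c\rfloor+1$. Each further general marked curve lowers a positive dimension by at least one, which proves the remaining assertions.
\end{proof}

The bounded error is removed by a single curve of higher degree.

\begin{theorem}\label{thm:max}
There is a smooth rational curve $C_0$ with ample normal bundle and degree $(R+3)e$ such that the following holds for $m\gg0$ and all $k\ge0$. For a general marking $\psi_0$ of $C_0$ and general marked curves $(C_i,\psi_i)$, $1\le i\le k$, the map
\[
\HH^0(\cE(mh))\longrightarrow\bigoplus_{i=0}^k\HH^0(\cT_i(mh))
\]
is injective or surjective.
\end{theorem}

\begin{proof}
Let $C_0$ be a general deformation of a cover of degree $R+3$ of a member of $M$ by $\bP^1$. Then $\cA_{C_0}\otimes\OP(-R)$ is globally generated, so there is an epimorphism $\psi'\colon\cE|_{C_0}\to\OP(-1-R)$. Let $\cF_1\subset\cE$ be the kernel of $\psi'$, and let $\cF_2=\cI_{C_0}\cE$.

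Put $y=\hh^0(\cE(mh))-(R+3+k)c$. We must show that the kernel has dimension at most $\max\{0,y\}$. Surjectivity is preserved when curves are omitted, so we may assume that $y<c$. For $m\gg0$,
\begin{align*}
\hh^0(\cF_1(mh))-kc&=y+R,\\
\hh^0(\cF_2(mh))-kc&=y-(R+3)c+\deg\cN_{C_0}\le-(R+1)c .
\end{align*}
Let $W\subset\HH^0(\cE(mh))$ be the space of sections vanishing on the $k$ general marked curves, and put $W_1=W\cap\HH^0(\cF_1(mh))$. Proposition \ref{prop:almost} for $\cF_1$ gives $\dim W_1\le R+\max\{0,y\}$. The same proposition for $\cF_2$ shows that restriction to $C_0$ is injective on $W$.

Fix any marking $\psi''$ of $C_0$. It is generically independent of $\psi'$, since the two quotients have different degrees. So $\psi''$ is injective on $W_1$. Let $g\in\HH^0(\OP(R))$ be general. Then
\[
W_2=\{s\in W_1:\psi''(s)\text{ vanishes at the zeros of }g\}
\]
has dimension at most $\max\{0,y\}$.

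For general $\varepsilon$, the section $g\psi'+\varepsilon\psi''$ is a marking. Let $s(\varepsilon)\in W$ be a holomorphic family of sections vanishing on these markings. Setting $\varepsilon=0$ gives $\psi'(s(0))=0$. Evaluating at the zeros of $g$ shows that $\psi''(s(\varepsilon))$ vanishes there. Hence $s(0)\in W_2$, and the theorem follows by semicontinuity.
\end{proof}

\section{Instanton and Ulrich bundles on $X$}\label{sec:main}

\begin{theorem}\label{thm:gen}
Let $(X,h)$ be admissible. For every sufficiently large $n\in h\cdot\HH_2(X,\bZ)$ there is a $\mu$-stable rank 2 bundle $\cE$ with $\det\cE\simeq\omega_X$, $c_2(\cE)\cdot h=n$ and $\Ext^2(\cE,\cE)=0$, which satisfies \eqref{eq:seed} and
\begin{equation}\label{eq:nat}
\hh^0(\cE(th))\cdot\hh^1(\cE(th))=0\quad\text{for all }t>0 .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to treat one residue class of $n$ modulo $e$. Let $\cE_1$ be the bundle given by Proposition \ref{prop:seed} for this class, and let $C_0$ be the curve given by Theorem \ref{thm:max} for $\cE_1$. Choose $m_0$ such that, for $m\ge m_0$, that theorem applies and $\HH^1(\cE_1(mh))=0$. Write
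\[
n=c_2(\cE_1)\cdot h+(R+3+k)e .
\]
Let $\cF$ be the elementary transformation of $\cE_1$ along $C_0$, with a very general marking, and $k$ very general marked curves. These curves are disjoint. By \eqref{eq:elem} and Theorem \ref{thm:max}, the sheaf $\cF$ satisfies \eqref{eq:seed}, and it satisfies \eqref{eq:nat} for $t\ge m_0$.

Only finitely many $D\in\Pic(X)$ have $2D\cdot h^2\ge K_X\cdot h^2$ and $\HH^0(\cE_1(-D))\ne0$. Indeed, $\cE_1$ embeds in a sum of copies of some $\cO_X(ah)$, so $ah-D$ is effective of bounded degree. Each general marked curve lowers the dimension of a non-zero space of sections. Hence for $k\gg0$ we have $\HH^0(\cF(th))=0$ for $0<t<m_0$, and
\begin{equation}\label{eq:stab}
\HH^0(\cF(-D))=0\quad\text{whenever }2D\cdot h^2\ge K_X\cdot h^2 .
\end{equation}

Since $\Ext^2(\cE_1,\cE_1)=0$, Proposition \ref{prop:smooth} applies to $\cF$. Let $\cE$ be a very general member of the resulting deformation. By semicontinuity, $\Ext^2(\cE,\cE)=0$ and $\cE$ satisfies \eqref{eq:seed}, \eqref{eq:nat} and \eqref{eq:stab}. As $\cE$ is locally free, \eqref{eq:stab} says that it is $\mu$-stable.
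\end{proof}

\begin{proof}[Proof of Main Theorem 1]
By Lemma \ref{lem:adm} we can take $\cE$ as in Theorem \ref{thm:gen}. Kawamata--Viehweg vanishing gives $\HH^2(\cO_X(th))=0$ for $t>0$. So $\cE(th)$ has at most one non-zero cohomology group for $t\ge0$. The same holds for $t<0$, because $\cE^\vee\otimes\omega_X\simeq\cE$ gives $\hh^i(\cE(th))=\hh^{3-i}(\cE(-th))$.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
We use only that $(X,h)$ is admissible. Put $n_0=\chi(\cO_X(h))-\chi(\cO_X(-h))$. For a rank 2 bundle $\cE$ with determinant $\omega_X$ and $c_2(\cE)\cdot h=n$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(\cE(th))=\chi(\cO_X(th))-\chi(\cO_X(-th))-tn=t\Big(\frac{(t^2-1)d}{3}+n_0-n\Big).
\end{equation}
If $\cU$ is an orientable rank 2 Ulrich bundle on $(X,mh)$, then $\cE=\cU(-2mh)$ has determinant $\omega_X$ and $\chi(\cE(mh))=0$. Hence $3$ divides $(m^2-1)d$.

Conversely, assume this divisibility and put $n=n_0+(m^2-1)d/3$. Since $h$ is primitive, $h\cdot\HH_2(X,\bZ)=\bZ$. For $m\gg0$ we have $\HH^2(\cO_X(mh))=0$, and Theorem \ref{thm:gen} provides a bundle $\cE$ with $c_2(\cE)\cdot h=n$. By \eqref{eq:seed}, \eqref{eq:nat} and \eqref{eq:RR}, both $\cE$ and $\cE(mh)$ have no cohomology. By Serre duality neither has $\cE(-mh)$. Therefore $\cE(2mh)$ is an orientable Ulrich bundle on $(X,mh)$, and it is $\mu$-stable and unobstructed.
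\end{proof}

Two questions are left open by our method.

\begin{problem}
The lower bounds on $n$ and $m$ are not effective. On a Fano threefold, does Main Theorem 2 hold as soon as $mh$ is very ample?
\end{problem}

\begin{problem}
Which other threefolds carry rank 2 Ulrich bundles for infinitely many multiples of a polarization? One should not expect all of them to do so. On a smooth sextic in $\bP^4$, such a bundle would give a 1-cycle of odd degree $2m^2+17$, by \eqref{eq:RR}. The Griffiths--Harris conjecture predicts that every curve on a very general sextic has degree divisible by 6.
\end{problem}

\begin{thebibliography}{BCHM}

\bibitem[An]{An} C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem[AC]{AC} V. Antonelli, G. Casnati, \emph{Instanton sheaves on projective schemes}, J. Pure Appl. Algebra 227 (2023).

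\bibitem[Be]{Be} A. Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. 4 (2018).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BC]{BC} A. T. Blomenhofer, A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv preprint (2023).

\bibitem[BJ]{BJ} A. Burke, E. Jovinelly, \emph{Geometric Manin's conjecture for Fano 3-folds}, arXiv:2209.05517.

\bibitem[CFK]{CFK} C. Ciliberto, F. Flamini, A. L. Knutsen, \emph{Elliptic curves, ACM bundles and Ulrich bundles on prime Fano threefolds}, Collect. Math. 75 (2024).

\bibitem[CH]{CH} I. Coskun, J. Huizenga, \emph{Brill--Noether problems, Ulrich bundles and the cohomology of moduli spaces of sheaves}, Mat. Contemp. 47 (2020).

\bibitem[CN]{CN} I. Coskun, H. Nuer, preprint (2026), as quoted in \emph{ACM bundles on varieties of maximal Albanese dimension}, arXiv:2612.09578.

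\bibitem[DK]{DK} R. Dervan, J. Keller, \emph{A finite dimensional approach to Donaldson's J-flow}, Comm. Anal. Geom. 27 (2019).

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[ES]{ES} D. Eisenbud, F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. 16 (2003).

\bibitem[Fa]{Fa} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. 144 (2014).

\bibitem[FP]{FP} D. Faenzi, V. Pretti, \emph{Ulrich ranks of Veronese varieties and equivariant instantons}, arXiv:2405.12574.

\bibitem[FM]{FM} H. Fang, B. Ma, \emph{On a fully nonlinear elliptic equation with differential forms}, arXiv:2309.15451.

\bibitem[Fi]{Fi} S. Finski, \emph{Semiclassical Ohsawa--Takegoshi extension theorem and asymptotics of the orthogonal Bergman kernel}, arXiv:2109.06851.

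\bibitem[GO]{GO} F. Galuppi, A. Oneto, \emph{Secant non-defectivity via collisions of fat points}, Adv. Math. 409 (2022).

\bibitem[GJ]{GJ} O. Genc, M. Jardim, \emph{Instanton sheaves on ruled Fano 3-folds of Picard rank 2 and index 1}, arXiv preprint (2024).

\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[HH]{HH} R. Hartshorne, A. Hirschowitz, \emph{Cohomology of a general instanton bundle}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982).

\bibitem[Ki]{Ki} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LR]{LR} A. F. Lopez, D. Raychaudhury, \emph{Non-existence of low rank Ulrich bundles on Veronese varieties}, arXiv:2406.08162.

\bibitem[Ne]{Ne} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris 355 (2017).

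\bibitem[Pa]{Pa} S. Payne, \emph{Stable base loci, movable curves, and small modifications, for toric varieties}, Math. Z. 253 (2006).

\bibitem[TZ]{TZ} Z. Tian, H. R. Zong, \emph{One-cycles on rationally connected varieties}, Compos. Math. 150 (2014).

\bibitem[Vo]{Vo} C. Voisin, \emph{On integral Hodge classes on uniruled or Calabi--Yau threefolds}, Adv. Stud. Pure Math. 45 (2006).

\bibitem[Xu]{Xu} Z. Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\bibitem[Zh]{Zh} Q. Zhang, \emph{Rational connectedness of log $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

\end{thebibliography}

\end{document}
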